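\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\alc}{\mathfrak{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Commutator Coordinates, Eigenvalue Iteration, and\\ Sampling Unitary Representations of Surface Groups}
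\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\SU(N)$ representations of a genus $g$ surface group carry a natural probability measure, due to Atiyah, Bott and Goldman. It is the law of $2g$ independent Haar matrices, conditioned on a product of commutators being the identity. Much is known about its averages, but no efficient way to draw a sample was known for large $N$. In hyperbolic band theory, where these spaces serve as Brillouin zones, finding usable coordinates on them is a standing problem.

We construct coordinates, off a null set, for every compact simply connected Lie group. We choose $2g-2$ of the matrices freely and solve for the other two by an iteration on eigenvalues. We prove that the iteration is a global contraction, and that the density of the measure in these coordinates is the reciprocal of an explicit determinant.

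This gives a polynomial-time sampler for all $g\ge 2$ and all $N$. For any inverse-polynomial accuracy it needs $O(g+\log N)$ operations on $N\times N$ matrices, essentially the cost of drawing the matrices with no constraint. The same method samples two-dimensional lattice gauge fields on surfaces of genus at least two, at every coupling.
\end{abstract}

\tableofcontents

\section{Introduction}

Drawing random elements is a basic way to explore a high-dimensional space. A random unitary representation of a free group is easy to draw, since it is a tuple of independent Haar matrices. The fundamental group $\Gamma_g$ of a closed orientable surface of genus $g\ge2$ has one relation. Writing $[a,b]=aba^{-1}b^{-1}$, a representation of $\Gamma_g$ in $G=\SU(N)$ is a tuple $x=(a_1,b_1,\dots,a_g,b_g)\in G^{2g}$ with
\[
R_g(x):=[a_1,b_1]\cdots[a_g,b_g]=1.
\]

\parhead{Conditioning on the relation.}
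For $z\in G$, let $\mu_{g,z}$ be Haar measure on $G^{2g}$ conditioned on $R_g(x)=z$. Precisely, with $k_s$ the heat kernel of $G$, it is the weak limit
\begin{equation}\label{eq:mu}
\mu_{g,z}=\lim_{s\downarrow0}\ \frac{k_s(z^{-1}R_g(x))\,dx}{\int k_s(z^{-1}R_g(x'))\,dx'}.
\end{equation}
Modulo conjugation, $\mu_{g,1}$ is the normalized symplectic volume of Atiyah, Bott and Goldman \cite{AB83,Gol84,Sen03}. It describes a random flat connection, or two-dimensional Yang--Mills theory at zero coupling \cite{Wit91}, or a random stable vector bundle on a curve \cite{NS65}. Other central $z$ describe twisted bundles, and general $z$ describe a surface with prescribed boundary holonomy.

The relation imposes $N^2-1$ real equations. Independent Haar matrices satisfy them, even approximately, with probability exponentially small in $N^2$.

\parhead{The parametrization problem.}
Bloch states on a hyperbolic lattice are labeled by irreducible $\U(N)$ representations of $\Gamma_g$ \cite{MR22}. The space of these representations is called the \emph{non-Abelian Brillouin zone}, and observables such as the density of states are integrals over it. Lenggenhager, Maciejko and Bzdu\v{s}ek \cite{LMB23} note that no parametrization of this space is known in general. Shankar and Maciejko \cite{SM23} describe finding coordinates and integrating in them as apparently hopeless. They also point out that a numerical search for solutions need not sample the right measure.

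We solve the parametrization problem up to a null set, and use the solution to sample.

\begin{theorem}[Informal]
For all $g,N\ge2$, the Atiyah--Bott--Goldman measure on $\SU(N)$ or $\U(N)$ representations of $\Gamma_g$ can be sampled to accuracy $\eps$ in time $\mathrm{poly}(g,N,1/\eps)$.
\end{theorem}

\subsection{Coordinates from a fixed point}

Let $T$ be the diagonal subgroup of $G=\SU(N)$. Every element of $G$ is conjugate to $e^\theta$ for exactly one $\theta$ in the simplex
\[
\alc=\Big\{i\diag(\theta_1,\dots,\theta_N):\ \theta_1\ge\dots\ge\theta_N\ge\theta_1-2\pi,\ \ \textstyle\sum_j\theta_j=0\Big\}.
\]
We denote the resulting map by $\spec:G\to\alc$. For $a\in G$, let $P(a)$ be the restriction of the doubly stochastic matrix $(|a_{jk}|^2)$ to vectors whose entries sum to zero.

\begin{theorem}[See Theorems~\ref{thm:contract}, \ref{thm:chart} and \ref{thm:mu}]\label{thm:intro-coords}
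Let $g\ge2$. For $y\in G^{2g-2}$ put $c=R_{g-1}(y)^{-1}$. For almost every $y$, the map $\theta\mapsto\spec(ce^\theta)$ is a strict contraction of $\alc$. Let $\theta$ be its fixed point, and write $ce^\theta=ae^\theta a^{-1}$. Then $(at,e^\theta,y)$ is a representation of $\Gamma_g$ for every $t\in T$, and for every continuous conjugation-invariant $f$,
\[
\int f\,d\mu_{g,1}=\frac1Z\int_{G^{2g-2}}\int_T\frac{f(at,e^\theta,y)}{\det(I-P(a))}\,dt\,dy .
\]
Here $Z=\sum_\lambda d_\lambda^{2-2g}$, where $d_\lambda$ runs over the dimensions of the irreducible representations of $G$. Almost every representation of $\Gamma_g$ is conjugate to one of this form, and two of this form can be conjugate only by an element of $T$.
\end{theorem}

We prove this for every compact simply connected Lie group. The coordinates are evaluated by a geometrically convergent iteration, each step of which is one diagonalization.

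\begin{remark}
A Haar element of $\U(N)$ is a Haar element of $\SU(N)$ times an independent uniform phase, and phases cancel in commutators. All results for $\SU(N)$ therefore pass to $\U(N)$ by multiplying the $2g$ matrices by independent uniform phases.
\end{remark}

\subsection{Sampling from the Atiyah--Bott--Goldman measure}

The density $1/\det(I-P(a))$ is unbounded, and the determinant has $N-1$ factors. One might expect it to fluctuate on an exponential scale. We show that it is typically $1+O(N^{-1/2})$, so that rejection sampling succeeds after a constant number of attempts.

We count \emph{matrix operations}: products, determinants, spectral decompositions and Haar draws of $N\times N$ matrices.

\begin{theorem}[See Theorem~\ref{thm:main}]\label{thm:intro-sample}
There is an absolute constant $C$ and an algorithm with the following guarantee. Given $g,N\ge2$, $z\in\SU(N)$ and $\eps,\delta\in(0,1/2)$, it outputs $2g$ matrices. These can be coupled with a sample from $\mu_{g,z}$ so that, with probability at least $1-\eps$, corresponding matrices are within Frobenius distance $\delta$. The expected number of matrix operations is at most
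\[
C\Big(g+\log\frac{N}{\eps\delta}\Big)\quad\text{if }\eps\ge Ce^{-N/C},
\qquad\qquad
\eps^{-C}\Big(g+\log\frac N\delta\Big)\quad\text{for every }\eps .
\]
\end{theorem}

The parameter $\delta$ only accounts for stopping the iteration. With the exact fixed point, the guarantee is in total variation. If the rejection step is also omitted, the total variation error is still $O(N^{-1/2})$. To our knowledge, no sampler with cost polynomial in $N$ was previously known for any $g\ge 2$.

\subsection{Beyond flat connections}

The analysis uses only one property of the random matrix $c$: its density is bounded in $L^{5/2}$. Multiplying $c$ by independent matrices preserves this property. We use this in Section~\ref{sec:ym} to sample lattice gauge fields on any graph cellularly embedded in a surface of genus $g\ge2$. The algorithm needs $O(1)$ independent draws from each single-face distribution, uniformly in the graph and the coupling.

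\subsection{Related work}

\parhead{Solving for a commutator.}
The closest work is that of Komijani \cite{Kom26} on two-dimensional lattice gauge theory. There a pair of matrices is encoded by its commutator, the eigenbasis of one matrix, and a diagonal phase. The inverse map and a sampling procedure are given for $\SU(2)$ and $\SU(3)$. Our Corollary~\ref{cor:integration} uses these same three variables. We prove that they are coordinates for every simply connected compact group, invert them by a contraction, and compute the Jacobian. For $\SU(N)$ we bound the cost of sampling uniformly in $N$.

Got\^o \cite{Got49} proved that every element of a compact connected semisimple group is a commutator, and D'Andrea and Maffei \cite{DM14} proved that the commutator map is open at the identity. These arguments produce particular solutions and do not address their distribution.

\parhead{Coordinates on the moduli space.}
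For $\SU(2)$, Goldman's flows give action-angle coordinates on an open dense set \cite{Gol86,JW92}. This relies on a three-holed sphere having no moduli once its boundary classes are fixed, which fails for $N\ge3$. Hyperbolic band theory has used finite periodic clusters \cite{MR22}, partial parametrizations \cite{CSM22}, induced representations \cite{LMB23}, and numerical search for $\SU(2)$ solutions \cite{TCL23}.

\parhead{Averages over random representations.}
Witten \cite{Wit91} computed the total volume, and a positive formula for volumes appears in \cite{FGLT26}. Magee \cite{Mag22,Mag25} found the large $N$ behavior of expected traces, and Dahlqvist \cite{Dah26} treated Wilson loops under the Yang--Mills measure. These works evaluate particular integrals.

\parhead{Sampling on manifolds.}
General methods exist for sampling from a density on the solution set of a system of equations \cite{DHS13,ZHG18}. We know of no polynomial running time bound for them in our setting.

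\subsection{Open problems}

\parhead{High accuracy.}
Once $\eps$ is exponentially small in $N$, our bound becomes polynomial in $1/\eps$. The cause is the unbounded density in Theorem~\ref{thm:intro-coords}.

\begin{problem}
Can $\mu_{g,1}$ be sampled in time polynomial in $g$, $N$ and $\log(1/\eps)$?
\end{problem}

\parhead{Fewer handles.}
We use one handle to solve the relation and a second to make $c$ nearly Haar.

\begin{problem}
Is there a polynomial-time sampler for flat $\SU(N)$ connections on a one-holed torus, or a three-holed sphere, with arbitrary regular boundary classes?
\end{problem}

\subsection{Organization}

Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:coords} constructs the coordinates for a general group. Section~\ref{sec:sample} analyzes the sampler for $\SU(N)$, and Section~\ref{sec:ym} applies it to gauge fields. The random matrix estimates are proved in Section~\ref{sec:haar}. Appendix~\ref{app:trunc} bounds the effect of stopping the iteration.

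\section{Technical overview}\label{sec:overview}

After the last $2g-2$ matrices are chosen, the relation reads $[a,b]=c$ for a known $c$. Equivalently, $aba^{-1}=cb$. So $b$ and $cb$ must have the same eigenvalues, and then $a$ is determined up to the centralizer of $b$. This leaves $N-1$ equations. We fix the eigenvectors of $b$ and take its $N-1$ free eigenvalues as the unknowns. With $b=e^\theta$, the equations become
\[
\theta=\spec(ce^\theta).
\]

\parhead{Why the iteration converges.}
Perturb $\theta$ by a diagonal matrix $X$. To first order, the eigenvalues of $ce^\theta$ respond only to the part of $X$ that commutes with $ce^\theta$. That part is unchanged if we average $X$ with its conjugate by $ce^\theta$. Since $X$ commutes with $e^\theta$, this conjugate is $cXc^{-1}$, whatever $\theta$ is. The response is thus at most $\frac12\|X+cXc^{-1}\|_F$, which is less than $\|X\|_F$ unless $c$ commutes with $X$.

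\parhead{Where the determinant comes from.}
Put $x=ae^\theta a^{-1}$, so that $c=xe^{-\spec(x)}$. Uniqueness of the fixed point says that this map from $G$ to itself is almost everywhere a bijection. Up to an isometry, its derivative differs from the identity by an operator of rank at most $N-1$. Its Jacobian therefore reduces to the determinant $J(a)=\det(I-P(a))$.

\parhead{Bounding the weight on typical inputs.}
The weight $1/J(a)$ has no worst-case bound, and the eigenvector matrix $a$ depends on $c$ in an unstable way. We avoid both difficulties by estimating the weight in the opposite direction. Without the relation, $a$ is simply a Haar matrix. For such a matrix, $P(a)$ has bounded trace, bounded Frobenius norm and a spectral gap, except with probability $e^{-\Omega(N)}$. On this event $\log J$ is $O(1)$-Lipschitz, so it concentrates. The identity $\E J=1$ shows that it concentrates near zero.

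It remains to check that conditioning on the relation cannot inflate the exceptional event. In genus two the conditioning has an unbounded density. An $L^{5/2}$ bound on the density of a commutator is enough to control it by H\"older's inequality.

\section{Preliminaries}\label{sec:prelim}

\parhead{Notation.}
\begin{itemize}
\item $G$ is a compact, connected, simply connected Lie group, and $T$ is a maximal torus of dimension $r$. Their Lie algebras are $\fg$ and $\ft$.
\item We fix an $\Ad$-invariant inner product on $\fg$, with norm $|\cdot|$. For $\SU(N)$ this is the Frobenius norm $\|\cdot\|_F$. The orthogonal projection onto $\ft$ is $\Pi$. Note that $\Pi\Ad_t=\Pi$ for $t\in T$.
\item Integrals and $L^q$ norms on $G$, $T$ and $G/T$ refer to the invariant probability measures.
\item $C$ is a large constant that may change between occurrences.
\end{itemize}

\subsection{Conjugacy classes and characters}

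Let $\alc\subset\ft$ be the closed fundamental alcove. It is a compact convex polytope, and $\alc^\circ$ denotes its interior.

\begin{fact}[{\cite[Chapters IV and V]{BtD85}, \cite[Chapter 3]{DK00}}]\label{fact:weyl}
Every $x\in G$ is conjugate to $e^\theta$ for a unique $\theta=\spec(x)\in\alc$, and $\spec$ is continuous. The set $G_\reg=\spec^{-1}(\alc^\circ)$ is the complement of the zero set of a nonzero real-analytic function. The map
\[
\kappa:G/T\times\alc^\circ\to G_\reg,\qquad \kappa(aT,\theta)=ae^\theta a^{-1},
\]
is a diffeomorphism. It carries $d(aT)\,w(\theta)\,d\theta$ to Haar measure, for a probability density $w$ on $\alc^\circ$.
\end{fact}

For $\SU(N)$, one computes $\spec(x)$ as follows. Take the eigenvalue angles in $[0,2\pi)$. Their sum is $2\pi k$ for an integer $k$. Subtract $2\pi$ from the $k$ largest, and sort.

Let $\chi_\lambda$ be the irreducible characters of $G$, let $d_\lambda=\chi_\lambda(1)$, and put $\zeta_G(s)=\sum_\lambda d_\lambda^{-s}$. Schur orthogonality gives Frobenius' formula $\iint\chi_\lambda([a,b])\,da\,db=1/d_\lambda$. If $\lambda$ has coordinates $m_1,\dots,m_r$ in the fundamental weights, Weyl's dimension formula gives $d_\lambda\ge\prod_j(1+m_j)$. Hence $\zeta_G(s)<\infty$ for $s>1$.

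\begin{fact}[{\cite[Theorem 2]{GLM12}}]\label{fact:zeta}
For each $s>0$, $\zeta_{\SU(N)}(s)\to1$ as $N\to\infty$.
\end{fact}

The next fact is used only to identify $\mu_{g,1}$ with the symplectic volume.

\begin{fact}[{\cite[Theorem 1]{Sen03}}]
Let $g\ge2$, and let $f$ be continuous and conjugation-invariant on $G^{2g}$. As $s\downarrow0$, the integral $\int f(x)k_s(R_g(x))\,dx$ converges to a constant times the integral of $f$ against the symplectic volume on the moduli space of irreducible representations. The constant is positive and independent of $f$.
\end{fact}

\subsection{Haar unitary matrices}

\begin{fact}[{Gromov--Milman; see \cite[Theorem 4.4.27]{AGZ10}}]\label{fact:conc}
If $f:\SU(N)\to\mathbb R$ is $L$-Lipschitz for $\|\cdot\|_F$ and $x$ is Haar, then $\Pr[|f(x)-\E f|\ge v]\le2e^{-Nv^2/(4L^2)}$.
\end{fact}

The squared moduli in a row or column of a Haar matrix in $\SU(N)$ are uniform on the simplex. For such a vector $(D_1,\dots,D_N)$ and exponents $e_j>-1$,
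\begin{equation}\label{eq:dirichlet}
\E\prod_jD_j^{e_j}=\frac{\Gamma(N)\prod_j\Gamma(1+e_j)}{\Gamma(N+\sum_je_j)} .
\end{equation}

We treat matrix operations as exact and do not track rounding inside them. In standard numerical linear algebra each costs $O(N^3)$ arithmetic operations, up to logarithmic factors in the precision.

\section{Commutator coordinates}\label{sec:coords}

\begin{definition}
For $x\in G$, define
\[
P(x)=\Pi\Ad_x|_{\ft},\qquad J(x)=\det(I-P(x)),\qquad \rho(x)=\max_{X\in\ft,\ |X|=1}\tfrac12|X+\Ad_xX| .
\]
\end{definition}

For $\SU(N)$, this $P(x)$ is the operator from the introduction. In general $\|P(x)\|_\op\le1$ and $P(x)^\top=P(x^{-1})$. Also $P(xt)=P(x)$ for $t\in T$.

\begin{lemma}\label{lem:basic}
We have $0\le J\le2^r$ and $\rho(x)^2\le\frac12(1+\|P(x)\|_\op)$. The following are equivalent: $J(x)=0$; $\rho(x)=1$; $\Ad_x$ fixes a nonzero vector of $\ft$. The set $\{J=0\}$ is closed and null.
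\end{lemma}

\begin{proof}
The eigenvalues of the real operator $P(x)$ lie in the closed unit disc, which gives the bounds on $J$. For a unit vector $X\in\ft$ we have $\frac14|X+\Ad_xX|^2=\frac12(1+\langle X,P(x)X\rangle)$, which gives the bound on $\rho$. Since $\Ad_x$ is an isometry, each of $P(x)X=X$ and $|X+\Ad_xX|=2$ is equivalent to $\Ad_xX=X$.

A Coxeter element of the Weyl group fixes no nonzero vector of $\ft$; for $\SU(N)$ it is a cyclic shift. So the real-analytic function $J$ is not identically zero, and its zero set is null.
\end{proof}

\subsection{The eigenvalue iteration contracts}

We first record the usual formula of first-order perturbation theory.

\begin{lemma}\label{lem:deriv}
If $x=ae^\varphi a^{-1}$ with $\varphi\in\alc^\circ$, and $X\in\fg$, then $\frac{d}{ds}\spec(xe^{sX})\big|_{s=0}=\Pi\Ad_{a^{-1}}X$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:weyl}, for small $s$ we can write $xe^{sX}=a_se^{\varphi_s}a_s^{-1}$ with $a_s$ and $\varphi_s$ smooth and $a_0=a$. Put $Y=a^{-1}\dot a_0$. Differentiating at $s=0$ gives
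\[
\Ad_{a^{-1}}X=\Ad_{e^{-\varphi}}Y-Y+\dot\varphi_0 .
\]
Applying $\Pi$ cancels the two terms containing $Y$.
\end{proof}

\begin{theorem}\label{thm:contract}
For $c\in G$, define $\Phi_c:\ft\to\alc$ by $\Phi_c(\theta)=\spec(ce^\theta)$.
\begin{enumerate}
\item[(a)] If $ce^\theta=ae^\varphi a^{-1}$ with $\theta,\varphi\in\ft$, then $\|P(a)\|_\op\le\rho(c)$.
\item[(b)] The map $\Phi_c$ is $\rho(c)$-Lipschitz.
\item[(c)] If $J(c)>0$, then $\Phi_c$ has a unique fixed point $\theta(c)\in\alc$, and for all $\theta_0\in\alc$ and $k\ge0$,
\[
|\Phi_c^k(\theta_0)-\theta(c)|\le\rho(c)^k\,|\theta_0-\theta(c)|.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $X\in\ft$. Since $\Ad_{e^\theta}X=X$ and $a^{-1}ce^\theta=e^\varphi a^{-1}$, we have
\[
\Pi\Ad_{a^{-1}}\Ad_cX=\Pi\Ad_{e^\varphi}\Ad_{a^{-1}}X=\Pi\Ad_{a^{-1}}X .
\]
Therefore
\[
P(a)^\top X=\Pi\Ad_{a^{-1}}\frac{X+\Ad_cX}{2},
\]
and the right side has norm at most $\rho(c)|X|$.

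(b) Wherever $ce^\theta\in G_\reg$, Lemma~\ref{lem:deriv} shows that the derivative of $\Phi_c$ is $P(a)^\top$, where $ce^\theta=ae^{\Phi_c(\theta)}a^{-1}$. By (a) its norm is at most $\rho(c)$.

Suppose first that $c\in G_\reg$. Then $B=\{\theta\in\ft:ce^\theta\notin G_\reg\}$ is the zero set of a real-analytic function that is nonzero at $0$. So $B$ has dense complement, and a segment with an endpoint outside $B$ meets $B$ in finitely many points. Along such a segment $\Phi_c$ is continuous, and its derivative is bounded by $\rho(c)$ away from those points. This proves
\[
|\Phi_c(\theta)-\Phi_c(\theta')|\le\rho(c)|\theta-\theta'|
\]
for a dense set of triples $(c,\theta,\theta')$. Both sides are continuous, so it holds for all triples.

(c) By Lemma~\ref{lem:basic}, $\rho(c)<1$. Apply Banach's fixed point theorem on $\alc$.
\end{proof}

\subsection{An integration formula}

Let $G_0=\{c:J(c)>0,\ \theta(c)\in\alc^\circ\}$. For $c\in G_0$, Fact~\ref{fact:weyl} gives a unique coset $a(c)T$ with $ce^{\theta(c)}=a(c)e^{\theta(c)}a(c)^{-1}$. Equivalently,
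\[
[a(c),e^{\theta(c)}]=c .
\]
We fix a measurable choice of the representative $a(c)$. None of the integrals below depends on this choice.

\begin{theorem}\label{thm:chart}
The set $G_0$ is open and has full measure. The map $c\mapsto(a(c)T,\theta(c))$ is a diffeomorphism from $G_0$ onto an open subset of $G/T\times\alc^\circ$ of full measure. On this subset $J(a)>0$, and the map carries Haar measure to
\[
J(a)\,d(aT)\,w(\theta)\,d\theta .
\]
\end{theorem}

\begin{proof}
Define $F:G_\reg\to G$ by $F(x)=xe^{-\spec(x)}$, so that $F(\kappa(aT,\theta))=[a,e^\theta]$. Let $V$ be the open set $F^{-1}(\{J>0\})$. The equation $F(x)=c$ holds exactly when $x=ce^\theta$ for a fixed point $\theta\in\alc^\circ$ of $\Phi_c$. By Theorem~\ref{thm:contract}(c), $F$ is a bijection from $V$ to $G_0$, with inverse $c\mapsto ce^{\theta(c)}=\kappa(a(c)T,\theta(c))$.

We compute the Jacobian of $F$ at $x=\kappa(aT,\theta)$. Put $L=\Pi\Ad_{a^{-1}}:\fg\to\fg$. By Lemma~\ref{lem:deriv},
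\[
F(xe^{sX})=F(x)\exp\big(s\Ad_{e^\theta}(X-LX)+O(s^2)\big).
\]
We have $\det\Ad_{e^\theta}=1$, and the range of $L$ lies in $\ft$. So the Jacobian with respect to Haar measure is
\[
\det\nolimits_\fg(I-L)=\det\nolimits_\ft(I-L|_\ft)=\det(I-P(a)^\top)=J(a).
\]
A vector of $\ft$ fixed by $\Ad_a$ is also fixed by $\Ad_{[a,e^\theta]}$. By Lemma~\ref{lem:basic}, $J(a)>0$ on $V$. Thus $F:V\to G_0$ is a diffeomorphism and $G_0$ is open. The formula for the measure follows by change of variables and Fact~\ref{fact:weyl}.

It remains to show that $V$ and $G_0$ have full measure. Outside the null set where $J(a)=0$, the map $F$ is a local diffeomorphism. So the preimage of the null set $\{J=0\}$ is null, and $V$ has full measure. If $J(c)>0$ and $c\notin G_0$, then $c=[a,e^\theta]$ for some $(aT,\theta)\in G/T\times\partial\alc$. The latter set is a finite union of manifolds of dimension less than $\dim G$, so its image under a smooth map is null.
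\end{proof}

For $c\in G_0$ define the \emph{weight}
\[
W(c)=1/J(a(c)).
\]
Off $G_0$ we set $W=1$ and define $a(c)$ and $\theta(c)$ arbitrarily where needed. Then $W\ge2^{-r}$ everywhere. Theorem~\ref{thm:chart} has three immediate consequences.

\begin{corollary}\label{cor:laws}
We have $\int_GJ(a)\,da=1$. Under Haar measure $dc$, the point $\theta(c)$ has density $w$. The measure $W(c)\,dc$ is a probability measure, and under it $(a(c)T,\theta(c))$ has law $d(aT)\,w(\theta)\,d\theta$.
\end{corollary}

We now restore the eigenvectors of $b$. For $c,u\in G$ and $t\in T$, put $c'=u^{-1}cu$ and
\[
S(c,u,t)=\big(u\,a(c')\,t\,u^{-1},\ \ u\,e^{\theta(c')}u^{-1}\big).
\]
When $c'\in G_0$, this pair has commutator $c$.

\begin{corollary}\label{cor:integration}
For every nonnegative or bounded measurable $f$ on $G^2$,
\[
\iint f(a,b)\,da\,db=\iiint f(S(c,u,t))\,W(u^{-1}cu)\,dc\,du\,dt .
\]
In particular, the commutator of two independent Haar elements has density
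\[
p_1(c)=\int W(u^{-1}cu)\,du .
\]
\end{corollary}

\begin{proof}
Write $b=ue^\theta u^{-1}$ using Fact~\ref{fact:weyl}, and replace $a$ by $uau^{-1}$. The left side becomes
\[
\iiint f(uau^{-1},ue^\theta u^{-1})\,da\,w(\theta)\,d\theta\,du .
\]
By Corollary~\ref{cor:laws}, $da\,w(\theta)\,d\theta$ is the law of $(a(c')t,\theta(c'))$ under $W(c')\,dc'\,dt$. Finally substitute $c=uc'u^{-1}$.
\end{proof}

\begin{remark}
For $\SU(2)$ everything has a closed form. Let $c_{11}=\cos\omega+i\xi\sin\omega$ with $\omega\in(0,\pi)$ and $\xi\in(-1,1)$. The fixed point satisfies $\cot\theta_1=-\xi\cot(\omega/2)$, and
\[
W(c)=\frac1{2\big(\sin^2(\omega/2)+\xi^2\cos^2(\omega/2)\big)} .
\]
Under conjugation by a Haar element, $\xi$ is uniform. Averaging gives $p_1=(\pi-\omega)/(2\sin\omega)$, in agreement with the character sum $\sum_{k\ge1}\sin(k\omega)/(k\sin\omega)$.
\end{remark}

\subsection{The conditioned measure}

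\begin{lemma}\label{lem:p1}
We have $p_1=\sum_\lambda\chi_\lambda/d_\lambda$ in $L^2$, and $\|p_1\|_{5/2}\le\zeta_G(4/3)^{3/5}$. For $G=\SU(N)$ this norm is bounded by an absolute constant.
\end{lemma}

\begin{proof}
Give each $\lambda$ mass $d_\lambda^2$. The map $(s_\lambda)\mapsto\sum_\lambda d_\lambda s_\lambda\chi_\lambda$ has norm at most one from $\ell^1$ to $L^\infty$, because $|\chi_\lambda|\le d_\lambda$. It is an isometry from $\ell^2$ into $L^2$. By the Riesz--Thorin theorem it has norm at most one from $\ell^{5/3}$ to $L^{5/2}$.

Take $s_\lambda=d_\lambda^{-2}$, whose $\ell^{5/3}$ norm is $\zeta_G(4/3)^{3/5}$. By Frobenius' formula, its image has the same Fourier coefficients as the class function $p_1$, so the two agree almost everywhere. The last claim follows from Fact~\ref{fact:zeta}.
\end{proof}

A change of variables identifies conditional laws only for almost every $z$. The case of most interest is $z=1$, so we need the following stronger statement.

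\begin{theorem}\label{thm:mu}
Let $g\ge2$ and $z\in G$. For $y\in G^{2g-2}$ put $c(y)=zR_{g-1}(y)^{-1}$. The limit \eqref{eq:mu} exists, and for continuous $f$ on $G^{2g}$,
\begin{equation}\label{eq:formula}
\int f\,d\mu_{g,z}=\frac1Z\iiint f\big(S(c(y),u,t),y\big)\,W\big(u^{-1}c(y)u\big)\,dy\,du\,dt ,
\end{equation}
where $Z=\sum_\lambda\chi_\lambda(z)\,d_\lambda^{1-2g}\ge2^{-r}$.
\end{theorem}

\begin{proof}
Let $H_f(z)$ denote the triple integral in \eqref{eq:formula}. We claim that $H_f$ is continuous in $z$.

First let $f(a,b,y)=f_1(a,b)f_2(y)$, and put
\[
h_1(c)=\iint f_1(S(c,u,t))\,W(u^{-1}cu)\,du\,dt.
\]
Then $|h_1|\le\|f_1\|_\infty\,p_1$. The image of $f_2(y)\,dy$ under $R_{g-1}$ has a density $h_2$ with $|h_2|\le\|f_2\|_\infty\,p_1^{*(g-1)}$. By Lemma~\ref{lem:p1}, both $h_1$ and $h_2$ lie in $L^2$. For every $z$,
\[
H_f(z)=\int h_1(zv^{-1})\,h_2(v)\,dv ,
\]
and a convolution of two $L^2$ functions is continuous. Taking $f=1$ gives $H_1=p_1^{*g}$. This equals the stated character sum, which converges uniformly, and it is at least $2^{-r}$ because $W$ is. Since $|H_f|\le\|f\|_\infty H_1$ and $H_1$ is bounded, the claim extends to all continuous $f$ by the Stone--Weierstrass theorem.

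Now apply Corollary~\ref{cor:integration} to $(a_1,b_1)$, and substitute $v=z^{-1}cR_{g-1}(y)$ for $c$. This gives
\[
\int f(x)\,k_s(z^{-1}R_g(x))\,dx=\int H_f(zv)\,k_s(v)\,dv ,
\]
which tends to $H_f(z)$ as $s\downarrow0$. Divide by the same limit for $f=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-coords}]
The element $c(y)$ has a density, so it lies in $G_0$ for almost every $y$. The contraction is then given by Theorem~\ref{thm:contract}. In \eqref{eq:formula} with $z=1$, replace $y$ by $uyu^{-1}$. The tuple becomes the conjugate by $u$ of $(a(c)t,e^{\theta(c)},y)$, where $c=c(y)$, and the weight becomes $W(c)$. This gives the integration formula, and shows that almost every representation is conjugate to such a tuple. An element conjugating one such tuple to another conjugates $e^\theta$ to $e^{\theta'}$ with $\theta,\theta'\in\alc^\circ$. It lies in $T$ because $\kappa$ is injective.
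\end{proof}

\section{Sampling unitary representations}\label{sec:sample}

From now on $G=\SU(N)$ with $N\ge2$. We work in a setting that covers both flat connections and gauge fields.

\begin{definition}[Input and target]\label{def:target}
An \emph{$M$-bounded input} is a random variable $y$ together with a measurable $G$-valued function $c(y)$ that has a density $p$ with $\|p\|_{5/2}\le M$. Let $u\in G$ and $t\in T$ be Haar, independent of each other and of $y$. Put
\[
c'=u^{-1}c(y)u,\qquad Z=\E\,W(c') .
\]
The \emph{proposal} is the law of $(S(c(y),u,t),y)$. The \emph{target} $\pi$ is the law of the same tuple after reweighting by $W(c')/Z$.
\end{definition}

Here $Z=\int p\,p_1$ is finite by Lemma~\ref{lem:p1}. The matrix $c'$ has density $q(x)=\int p(uxu^{-1})\,du$. This is a class function, and $\|q\|_2\le\|q\|_{5/2}\le M$.

\begin{definition}[The sampler]\label{def:alg}
The parameters are $K\ge1$, $\gamma\in(0,1)$ and an integer $m\ge0$. Repeat the following \emph{trial} until it accepts.
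\begin{enumerate}
\item Draw $y,u,t$ and compute $c'$. If $\|P(c')\|_\op>1-\gamma$, reject.
\item Set $\theta_0=0$. For $k=0,\dots,m$, diagonalize $c'e^{\theta_k}=a_ke^{\theta_{k+1}}a_k^{-1}$ with $\theta_{k+1}\in\alc$ and $a_k\in G$.
\item With probability $\min\{1,\,1/(KJ(a_m))\}$, accept and output $(ua_mtu^{-1},\,ue^{\theta_m}u^{-1},\,y)$.
\end{enumerate}
The \emph{ideal} sampler uses $a(c')$ and $\theta(c')$ in place of $a_m$ and $\theta_m$.
\end{definition}

\begin{theorem}\label{thm:main}
For every $M$ there is a constant $C$ such that the following hold for all $N\ge2$ and all $M$-bounded inputs.
\begin{enumerate}
\item[(a)] The proposal is within total variation distance $CN^{-1/2}$ of $\pi$.
\item[(b)] For all $\eps,\delta\in(0,1/2)$ there are parameters for which the output can be coupled with a sample from $\pi$ as follows. With probability at least $1-\eps$, the two have the same $y$, and their other two matrices are each within Frobenius distance $\delta$.
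\item[(c)] If $\eps\ge Ce^{-N/C}$, then (b) holds with at most $C$ trials in expectation and $m\le C\log(N/(\eps\delta))$. For every $\eps$, it holds with at most $\eps^{-C}$ trials in expectation and $m\le\eps^{-C}\log(N/\delta)$.
\end{enumerate}
\end{theorem}

The proof rests on four lemmas. The first two concern a Haar matrix $x\in\SU(N)$ and are proved in Section~\ref{sec:haar}.

\begin{lemma}[Typical behavior]\label{lem:typical}
For an absolute constant $C$,
\[
\Pr\big[\|P(x)\|_\op>\tfrac23\big]\le Ce^{-N/C},\qquad
\Pr\big[J(x)<\tfrac12\big]\le Ce^{-N/C},\qquad
\|J-1\|_3\le CN^{-1/2}.
\]
\end{lemma}

\begin{lemma}[Far tails]\label{lem:tails}
For all $\gamma\in(0,1)$ and $K\ge1$,
\[
\Pr\big[\|P(x)\|_\op>1-\gamma\big]\le N^2\gamma,\qquad\Pr\big[J(x)<1/K\big]\le2^NK^{-1/2}.
\]
\end{lemma}

The third lemma transfers such estimates to the target. The fourth, proved in Appendix~\ref{app:trunc}, compares the sampler with its ideal version.

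\begin{lemma}[Transfer]\label{lem:transfer}
Let $\phi\ge0$ be measurable on $G$, with $\phi(at)=\phi(a)$ for $t\in T$. Then for an absolute constant $C$,
\[
\E\big[W(c')\,\phi(a(c'))\big]\le CM\|\phi\|_3 .
\]
\end{lemma}

\begin{lemma}[Stopping the iteration]\label{lem:trunc}
Suppose $\eta:=2\pi\sqrt N\,e^{-\gamma m/4}\le1$. A trial and an ideal trial can be coupled with the same $y$ so that, except with probability $CMN\eta^{1/4}/\gamma$, they make the same decision and any output matrices are within Frobenius distance $8\sqrt{N\eta}$. Here $C$ is absolute.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Constants in this proof may depend on $M$. Write $W=W(c')$.

We have $|W-1|=W\,|1-J(a(c'))|$ almost surely. Lemmas~\ref{lem:transfer} and \ref{lem:typical} give
\[
|Z-1|\le\E|W-1|\le CN^{-1/2}.
\]
The distance in (a) is at most $\frac12\E|1-W/Z|\le\frac12(\E|W-1|+|Z-1|)$, which proves (a). Since also $Z\ge2^{1-N}$, we have $Z\ge1/C$ for all $N$.

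Next consider the ideal sampler. Let $\mathcal B$ be the event that $W>K$ or $\|P(c')\|_\op>1-\gamma$, and put $\eps_0=\E[W\mathbf 1_{\mathcal B}]/Z$. An ideal trial accepts with probability $\widetilde W/K$, where $0\le\widetilde W\le W$ and $\widetilde W=W$ outside $\mathcal B$. The output law is therefore the normalization of a measure that is dominated by $\pi$ and has mass at least $1-\eps_0$. It is within total variation distance $\eps_0$ of $\pi$. The overall acceptance probability is
\[
A\ge Z(1-\eps_0)/K .
\]

To bound $\eps_0$, apply Lemma~\ref{lem:transfer} with $\phi=\mathbf 1\{J<1/K\}$ on the event $W>K$. On the rest of $\mathcal B$, use $W\le K$ and the Cauchy--Schwarz inequality with $\|q\|_2\le M$. With $x$ Haar, we obtain
\begin{equation}\label{eq:eps0}
\eps_0\le C_1\Big(\Pr[J(x)<1/K]^{1/3}+K\Pr[\|P(x)\|_\op>1-\gamma]^{1/2}\Big)
\end{equation}
for a constant $C_1\ge1$.

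We choose $K$ and $\gamma$ so that $\eps_0\le\eps/2$. If $\eps\ge Ce^{-N/C}$ with $C$ large enough, take $K=2$ and $\gamma=1/3$, and use Lemma~\ref{lem:typical}. Otherwise take
\[
K=4^N(4C_1/\eps)^6,\qquad\gamma=\big(\eps/(4C_1KN)\big)^2 .
\]
By Lemma~\ref{lem:tails}, each term of \eqref{eq:eps0} then contributes at most $\eps/4$. In this second case $N=O(\log(1/\eps))$, so $K$ and $1/\gamma$ are $\eps^{-O(1)}$. In both cases $A\ge1/(CK)$.

Finally choose $m$ so that, in Lemma~\ref{lem:trunc}, the failure probability is at most $\eps A/2$ and the distance is at most $\delta$. It suffices to take
\[
m=O\Big(\frac1\gamma\log\frac{NK}{\gamma\eps\delta}\Big).
\]
Run independent coupled trials until the ideal one accepts. The expected number of trials is $1/A$, so some coupling fails with probability at most $\eps/2$. Together with $\eps_0\le\eps/2$, this proves (b). An actual trial accepts with probability at least $A/2$, which gives (c).
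\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-sample}]
Let $y$ be Haar in $G^{2g-2}$ and $c(y)=zR_{g-1}(y)^{-1}$. Since $[a,b]^{-1}=[b,a]$, the density of $c(y)$ is a convolution of $p_1$ with a probability measure. Its $L^{5/2}$ norm is at most $\|p_1\|_{5/2}$, which is bounded by an absolute constant by Lemma~\ref{lem:p1}. The target is $\mu_{g,z}$ by Theorem~\ref{thm:mu}. Each trial costs $O(g+m)$ matrix operations, so Theorem~\ref{thm:main} gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
H\"older's inequality for the probability measure $W(c)\,dc$ gives
\[
\int q(c)\,\phi(a(c))\,W(c)\,dc\le\Big(\int q^{3/2}\,W\Big)^{2/3}\Big(\int\phi(a(c))^3\,W(c)\,dc\Big)^{1/3}.
\]
By Corollary~\ref{cor:laws}, the second factor equals $\|\phi\|_3$. Since $q$ is a class function, we may average $W$ over conjugation in the first factor. This gives
\[
\int q^{3/2}\,W=\int q^{3/2}\,p_1\le\|q\|_{5/2}^{3/2}\,\|p_1\|_{5/2}\le CM^{3/2},
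\]
by H\"older's inequality and Lemma~\ref{lem:p1}.
\end{proof}

\section{Vignette: Lattice gauge fields on closed surfaces}\label{sec:ym}

Consider a graph cellularly embedded in a closed orientable surface of genus $g\ge1$, with $n$ faces. To face $j$ attach a probability density $\nu_j$ on $G=\SU(N)$ that is invariant under conjugation and inversion. The \emph{lattice gauge measure} on edge variables $(U_e)$ is proportional to
\[
\prod_{j=1}^n\nu_j(\text{holonomy around face }j)\ \prod_edU_e .
\]
This includes the Wilson and heat kernel actions at every coupling.

The group of reduced loops at a base vertex has generators $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g,\ell_1,\dots,\ell_n$ with the single relation
\[
[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]=\ell_1\cdots\ell_n .
\]
Here $\ell_j$ is conjugate to the boundary of face $j$, for a suitable ordering of the faces. This is \cite[Section 2.4]{Lev10}, combined with the usual reduction of a surface word to a product of commutators. The holonomies $(a_1,b_1,\dots,a_g,b_g,h_1,\dots,h_n)$ of these generators determine the field up to gauge transformation.

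\begin{theorem}\label{thm:ym}
Let $g\ge2$. Under the lattice gauge measure, the law of these holonomies is the target of an $M$-bounded input, with $M$ an absolute constant. A trial of the sampler uses one draw from each $\nu_j$ and $O(n+g+m)$ matrix operations. In particular, Theorem~\ref{thm:main} applies with constants independent of $N$, the graph and the $\nu_j$.
\end{theorem}

\begin{proof}
Omitting $\ell_n$ leaves a free basis of the loop group. Under $\prod_edU_e$, the holonomies of any free basis are independent and Haar. Indeed, this is clear for the basis given by a spanning tree, and Nielsen moves preserve product Haar measure. So under the gauge measure the holonomies have law proportional to
\[
\prod_{j=1}^n\nu_j(h_j)\ dx\,dh_1\cdots dh_{n-1},\qquad h_n=(h_1\cdots h_{n-1})^{-1}R_g(x).
\]

Apply Corollary~\ref{cor:integration} to $(a_1,b_1)$. With the other variables fixed, $h_n$ is a two-sided translate of $c=[a_1,b_1]$, so we may integrate over $h_n$ in place of $c$. The result is the target of Definition~\ref{def:target} for
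\[
y=(a_2,b_2,\dots,a_g,b_g,h_1,\dots,h_n),\qquad c(y)=h_1\cdots h_n\,R_{g-1}(a_2,\dots,b_g)^{-1}.
\]
Here all entries of $y$ are independent, the $a_i$ and $b_i$ are Haar, and $h_j$ has density $\nu_j$. For $g\ge2$ the density of $c(y)$ is a convolution of $p_1$ with a probability measure, so Lemma~\ref{lem:p1} bounds its $L^{5/2}$ norm.
\end{proof}

\begin{remark}
On the torus the same proof applies with $M=\|\nu_1*\cdots*\nu_n\|_{5/2}$. This is bounded when the product of the face variables is close to Haar in $L^{5/2}$. We make no claim of efficiency for tori on which this norm is large.
\end{remark}

\section{High-probability bounds on the Jacobian}\label{sec:haar}

Throughout, $x$ is Haar in $\SU(N)$ and $Q=Q(x)$ is the doubly stochastic matrix $(|x_{jk}|^2)$. It acts as the identity on constant vectors and as $P=P(x)$ on their orthogonal complement. Hence
\begin{equation}\label{eq:PQ}
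\tr P=\tr Q-1,\qquad\|P\|_F^2=\|Q\|_F^2-1,\qquad\|P(x)-P(x')\|_F\le2\|x-x'\|_F .
\end{equation}
We also use Doeblin's bound. If a doubly stochastic matrix has all entries at least $\beta/N$, then its restriction to sum-zero vectors has operator norm at most $1-\beta$. To see this, subtract $\beta/N$ from every entry, which leaves a nonnegative matrix with row and column sums $1-\beta$.

\subsection{Typical behavior}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
By enlarging $C$, we may assume that $N$ is large.

\parhead{The spectral gap.}
For $j\ne k$ let $h_{jk}=\sum_l|x_{jl}||x_{kl}|$. The rows of $x$ are unit vectors, so this function is $\sqrt2$-Lipschitz. By \eqref{eq:dirichlet},
\[
\E h_{jk}=N\,\frac{\Gamma(N)\Gamma(3/2)^2}{\Gamma(N+1)}=\frac\pi4>\frac34 .
\]
By Fact~\ref{fact:conc} and a union bound, all $h_{jk}$ are at least $3/4$, except with probability $Ce^{-N/C}$. Also $h_{jj}=1$. On this event the Cauchy--Schwarz inequality gives $(QQ^\top)_{jk}\ge h_{jk}^2/N\ge9/(16N)$ for all $j,k$. Doeblin's bound for $QQ^\top$ yields $\|P\|_\op^2\le7/16<4/9$. This is the first claim.

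\parhead{A good set on which $\log J$ is Lipschitz.}
Let
\[
f_1=\Big(\sum_j|x_{jj}|^2\Big)^{1/2},\qquad f_2=\Big(\sum_{j,k}|x_{jk}|^4\Big)^{1/4},
\]
so that $\tr Q=f_1^2$ and $\|Q\|_F=f_2^2$. Both functions are $1$-Lipschitz. By \eqref{eq:dirichlet} and Jensen's inequality, $\E f_1\le1$ and $\E f_2\le2^{1/4}$. So the set
\[
\mathcal G=\{\|P\|_\op\le\tfrac23,\ f_1\le2,\ f_2\le2\}
\]
has $\Pr[\mathcal G^c]\le Ce^{-N/C}$.

Let $x,x'\in\mathcal G$. Put $D=P(x')-P(x)$ and $P_s=P(x)+sD$ for $s\in[0,1]$. By convexity, $\|P_s\|_\op\le2/3$ and $\|P_s\|_F\le4$. Moreover
\[
\frac d{ds}\log\det(I-P_s)=-\tr D-\tr\big(P_s(I-P_s)^{-1}D\big).
\]
The first term has absolute value $|f_1(x')^2-f_1(x)^2|\le4\|x-x'\|_F$. The second has absolute value at most $4\cdot3\cdot\|D\|_F\le24\|x-x'\|_F$. Thus $\log J$ is $28$-Lipschitz on $\mathcal G$.

Let $\psi$ be a $28$-Lipschitz extension to $G$, and put $\bar\psi=\E\psi$. By Fact~\ref{fact:conc},
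\begin{equation}\label{eq:psi}
\Pr[|\psi-\bar\psi|\ge v]\le2e^{-Nv^2/C},\qquad\text{and hence}\qquad\|e^{\psi-\bar\psi}-1\|_3\le CN^{-1/2}.
\end{equation}

\parhead{The contribution of the bad set.}
A positive semidefinite matrix $B$ satisfies $\det B\le\exp(\tr(B-I))$. Taking $B=(I-P)^\top(I-P)$ and using \eqref{eq:PQ},
\[
J^2\le\exp\big(-2\tr P+\|P\|_F^2\big)\le\exp(1+f_2^4).
\]
We always have $f_2^4\le\sum_{j,k}|x_{jk}|^2=N$, so $f_2^4\le\sqrt Nf_2^2$. For $v\ge3$, Fact~\ref{fact:conc} gives $\Pr[f_2\ge v]\le2e^{-Nv^2/16}$. Since $3\sqrt N\le N/32$ for large $N$,
\[
\E J^6\le e^{3+3\cdot3^4}+e^3\,\E\big[e^{Nf_2^2/32}\,\mathbf 1\{f_2>3\}\big]\le C .
\]
By H\"older's inequality,
\begin{equation}\label{eq:bad}
\|(J+1)\mathbf 1_{\mathcal G^c}\|_3\le\|J+1\|_6\Pr[\mathcal G^c]^{1/6}\le Ce^{-N/C}.
\end{equation}

\parhead{Locating the center.}
Corollary~\ref{cor:laws} gives $\E J=1$, so $\E[e^\psi\mathbf 1_{\mathcal G}]=1-O(e^{-N/C})$ by \eqref{eq:bad}. On the other hand, \eqref{eq:psi} gives $\E[e^{\psi-\bar\psi}\mathbf 1_{\mathcal G}]=1+O(N^{-1/2})$. Dividing, we find $\bar\psi=O(N^{-1/2})$.

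The second claim follows, since $J<1/2$ requires either $x\notin\mathcal G$ or $|\psi-\bar\psi|\ge1/2$. For the third,
\[
\|J-1\|_3\le\|e^\psi-1\|_3+\|(J+1)\mathbf 1_{\mathcal G^c}\|_3\le CN^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Far tails}

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
Each entry satisfies $\Pr[Q_{jk}<\gamma/N]=1-(1-\gamma/N)^{N-1}\le\gamma$. A union bound and Doeblin's bound give the first claim.

For the second, $J$ is the product of the eigenvalues of $I-Q$ on sum-zero vectors, and the remaining eigenvalue is zero. So $J$ is the sum of the principal $(N-1)\times(N-1)$ minors of $I-Q$. By the directed matrix-tree theorem,
\[
J=\sum_\tau\ \prod_{(j\to k)\in\tau}Q_{jk},
\]
where $\tau$ ranges over the $N^{N-1}$ rooted trees on $\{1,\dots,N\}$, with edges directed toward the root. By symmetry, each ordered pair $j\ne k$ is an edge of a $1/N$ fraction of these trees. The inequality of arithmetic and geometric means gives
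\[
J\ge N^{N-1}\prod_{j\ne k}Q_{jk}^{1/N}=\prod_{j\ne k}(NQ_{jk})^{1/N}.
\]
Put $Y_j=\prod_{k\ne j}(NQ_{jk})^{-1/2}$. Then $J^{-1/2}\le\prod_jY_j^{1/N}\le\frac1N\sum_jY_j$. By \eqref{eq:dirichlet},
\[
\E Y_j=N^{-(N-1)/2}\,\frac{\Gamma(N)}{\Gamma((N+1)/2)}\,\Gamma(1/2)^{N-1}\le\Gamma(1/2)^{N-1}\le2^N .
\]
The first inequality uses $(\log\Gamma)'(s)\le\log N$ for $0<s\le N$. Thus $\E J^{-1/2}\le2^N$, and Markov's inequality finishes the proof.
\end{proof}

\appendix

\section{Stopping the iteration}\label{app:trunc}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
Use the same $y$ and $u$ in both trials. They then agree in step 1, so assume that $\|P(c')\|_\op\le1-\gamma$. By Lemma~\ref{lem:basic}, $\rho(c')\le\sqrt{1-\gamma/2}\le1-\gamma/4$. Write $a=a(c')$ and $\theta=\theta(c')$. Every point of $\alc$ has norm at most $2\pi\sqrt N$, so Theorem~\ref{thm:contract}(c) gives
\[
|\theta_m-\theta|\le\eta,\qquad|\theta_{m+1}-\theta|\le\eta .
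\]

\parhead{The eigenvalues are separated.}
Let $\sigma$ be the smallest distance between two eigenvalues of $e^\theta$. Suppose first that $c'$ is Haar. By Corollary~\ref{cor:laws}, these eigenvalues are those of a Haar element of $\SU(N)$. An independent uniform rotation turns them into the eigenvalues of a Haar element of $\U(N)$, and does not change $\sigma$. Their angles then form a determinantal process whose two-point intensity is at most $(N/2\pi)^2$. Hence $\Pr[\sigma<s]\le N^2s$ for all $s>0$.

For the actual law of $c'$, the Cauchy--Schwarz inequality and $\|q\|_2\le M$ give
\[
\Pr[\sigma<\sqrt\eta]\le MN\eta^{1/4}.
\]
Assume from now on that $\sigma\ge\sqrt\eta$.

\parhead{The eigenvectors are close.}
We have $ae^\theta a^{-1}=c'e^\theta$ and $a_me^{\theta_{m+1}}a_m^{-1}=c'e^{\theta_m}$. It follows that $\|a_me^\theta a_m^{-1}-ae^\theta a^{-1}\|_F\le2\eta$. With $v=a^{-1}a_m$, this says $\|ve^\theta-e^\theta v\|_F\le2\eta$. The off-diagonal part of $v$ therefore has Frobenius norm at most $2\eta/\sigma\le2\sqrt\eta$.

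Let $D$ be a diagonal unitary matrix with the same phases as the diagonal of $v$. Since
\[
\sum_j(1-|v_{jj}|)^2\le\sum_j(1-|v_{jj}|^2)\le4\eta,
\]
we have $\|v-D\|_F\le4\sqrt\eta$. Replacing one column at a time and using Hadamard's inequality gives $|\det D-1|\le\sqrt N\,\|v-D\|_F$. Divide one entry of $D$ by $\det D$. The result is an element $t_0\in T$ with
\[
\|a_m-at_0\|_F=\|v-t_0\|_F\le4\sqrt\eta\,(1+\sqrt N)\le8\sqrt{N\eta}.
\]

The element $t_0$ does not depend on $t$, so $t_0t$ is Haar in $T$ and independent of $(y,u)$. Use $t$ in the actual trial and $t_0t$ in the ideal one. The first output matrices then differ by at most $8\sqrt{N\eta}$, and the second by at most $\eta$.

\parhead{The decisions agree.}
By Theorem~\ref{thm:contract}(a), both $P(a)$ and $P(a_m)$ have operator norm at most $1-\gamma/4$. So does every operator $P_s$ on the segment between them, and hence $\|(I-P_s)^{-1}\|_F\le4\sqrt N/\gamma$. Since $P(at_0)=P(a)$, \eqref{eq:PQ} gives $\|P(a_m)-P(a)\|_F\le16\sqrt{N\eta}$. Differentiating $\log\det(I-P_s)$ along the segment yields
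\[
|\log J(a_m)-\log J(a)|\le64N\sqrt\eta/\gamma .
\]
The acceptance probability is a $1$-Lipschitz function of $\log J$. If both trials use the same uniform variable in step 3, they disagree with probability at most $64N\sqrt\eta/\gamma$. Adding the probability that $\sigma<\sqrt\eta$, and using $M\ge1$ and $\eta\le1$, proves the lemma.
\end{proof}

\end{document}
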